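**Winding number correlations for a Brownian loop about any number of points in a plane**

Claude

*Autonomous unpublished manuscript*

*Abstract*

A Brownian loop in a plane with $k$ marked points has $k$ winding numbers. For $k=2$ the average of their product was calculated by Hannay. It is calculated here for every $k$ and for all positions of the points. It vanishes for odd $k$. For even $k$ it is a finite sum over polygons whose vertices are marked points, each polygon supplying an integral of a Gaussian times one cotangent per vertex. For widely spaced points its decay is fixed by the perimeter of their convex hull. For closely spaced points it grows as the $(k-1)$th power of a logarithm, with a tangent number in the coefficient. The full joint distribution of the winding numbers is also obtained. It shows that all these correlations are principal values, and that for two points every other mixed moment is zero or infinite, as Hannay conjectured.

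*Introduction*

Brownian motion is normalized here by $\langle\Delta x^2\rangle=\langle\Delta y^2\rangle=\Delta t$, so that its probability density for return to the starting point after time $t$ is $1/2\pi t$. The *weight* of a set of loops of duration $t$ will mean $1/2\pi t$ times the probability that a loop with a given starting point belongs to the set, integrated over the starting point. With a single marked point, the loops of winding number $m\ne0$ have weight $1/4\pi^2m^2$ [Edwards 1967][Comtet, Desbois and Ouvry 1990][Garban and Trujillo Ferreras 2006]. These weights add up to $1/12$, and their second moment is infinite.

Now mark $k\ge2$ distinct points $z_1,\dots,z_k$, regarded as complex numbers. Let $A(\mathbf n)$ be the weight of the loops with anticlockwise winding numbers $\mathbf n=(n_1,\dots,n_k)\neq\mathbf 0$. The quantity sought is

$$C_k=\lim_{B_1,\dots,B_k\to\infty}\ \sum_{|n_1|\le B_1}\cdots\sum_{|n_k|\le B_k}n_1n_2\cdots n_k\,A(\mathbf n).\tag{1}$$

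The average of the product over the loops with $n_1\ne0$ is then $12C_k$. The symmetric cut-offs are needed because, as will be shown, the sum never converges absolutely. They play a similar role in Green's formula for Brownian loops [Werner 1995].

The two-point case $C_2$ was reduced to a single integral in [Hannay 2018], and extended to linking with two curves in space in [Hannay 2019]. Both papers conjecture that the higher mixed moments of the two numbers are infinite unless symmetry makes them zero. For more than two points, work on loop soups has concerned exponentials of the winding numbers, with all durations included [Camia, Gandolfi and Kleban 2016][Le Jan 2018]. I know of no earlier evaluation of (1) for even $k>2$.

The method descends from the diffraction solution of [Sommerfeld 1896]. Repeated diffraction gives a series for the propagator [Šťovíček 1989][Hannay and Thain 2003][Kocábová and Šťovíček 2008]. For two marked points, the integral of that series over the starting point is the 'shrunk loop theorem' of [Giraud, Thain and Hannay 2004]. The version for $k$ points is needed here, and is proved by a different argument in the appendices. Related expansions for twist fields in quantum field theory go back to [Sato, Miwa and Jimbo 1979].

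The main result is the finite formula (10) for $C_k$. Its limits for large and small separation are (14) and (15). The conjecture on higher moments, in the plane, is proved at (13).

*Calculation*

Suppose for now that no three marked points are collinear; this restriction is removed below. Let $\ell$ be their least separation. The letter $c$ denotes positive constants that may depend on the points and on $t$.

A *polygon* is a sequence $p_1,\dots,p_N$ of $N\ge2$ marked points, with indices read cyclically and $p_a\ne p_{a-1}$. Points may be revisited and sides may cross. Side $a$ runs from $p_{a-1}$ to $p_a$ and has length $\ell_a$. The anticlockwise turning angle at $p_a$, taken in $(0,2\pi)$, is $\tau_a$.

Each side carries a real variable $\theta_a$, and each vertex the difference $s_a=\theta_{a+1}-\theta_a$. Only differences will matter, so $\int[d\theta]$ means integration over $\theta_1,\dots,\theta_{N-1}$ with $\theta_N=0$. Define

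$$M^2=\Big(\sum_a\ell_ae^{\theta_a}\Big)\Big(\sum_a\ell_ae^{-\theta_a}\Big)=\sum_{a,b}\ell_a\ell_b\cosh(\theta_a-\theta_b).\tag{2}$$

A polygon is *wrapped* by choosing at each vertex an angle $\phi_a=\tau_a-\pi+2\pi m_a$, with $m_a$ an integer. It then describes a loop which stops just short of $p_a$, circles it through the angle $\phi_a$, and leaves along the next side. This loop has a definite free homotopy class in the punctured plane.

The appendices show that the weight of any non-trivial class $\omega$ is

$$A[\omega]=A_1[\omega]+\sum_{\substack{\text{wrapped polygons}\\ \text{in class }\omega}}\frac1N\int[d\theta]\,e^{-M^2/2t}\prod_{a=1}^ND(\phi_a+is_a),\qquad D(\zeta)=\frac1{\zeta^2-\pi^2}.\tag{3}$$

Here $A_1[\omega]=1/4\pi^2m^2$ if $\omega$ is an $m$-fold circuit of a single marked point, and $A_1[\omega]=0$ otherwise.

This series converges absolutely, even when summed over all classes. The angles $\phi_a$ are bounded away from $\pm\pi$ and $|D(\phi+is)|\le|D(\phi)|$, so the sum over the wrappings of a polygon is at most $c^N$. There are at most $k^N$ polygons with $N$ sides. Finally (2) gives

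$$M^2\ \ge\ \Big(\sum_a\ell_a\Big)^2+\ell^2\sum_{a<N}\theta_a^2,\tag{4}$$

which supplies a factor $e^{-N^2\ell^2/2t}$ and Gaussian decay in every $\theta_a$. Convergence therefore survives the insertion of any further factor $c^N$ and any fixed power of $1+\sum|s_a|$. This justifies all the interchanges of limits, sums and integrals below.

To pass from classes to winding numbers, let $w_j$ be the winding number about $z_j$ when every $m_a$ is zero. Then $|w_j|\le N$, and if the polygon does not visit $z_j$ then $w_j$ is simply its winding number about $z_j$. In general $n_j$ is $w_j$ plus the sum of the $m_a$ over the visits to $z_j$.

The generating function for one visit follows from partial fractions and the Fourier series of an exponential. For $0\le\alpha\le2\pi$,

$$f_a(\alpha)\equiv\sum_{m_a}e^{im_a\alpha}D(\phi_a+is_a)=\frac{(e^{i\alpha}-1)\,e^{i(\pi-\alpha)(\tau_a+is_a)/2\pi}}{4\pi\sin\frac12(\tau_a+is_a)}.\tag{5}$$

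Let $b_j(n)$ be the coefficient of $e^{in\alpha}$ in

$$F_j(\alpha)=e^{iw_j\alpha}\prod_{a:\,p_a=z_j}f_a(\alpha).$$

Summing (3) over the classes with given $\mathbf n\neq\mathbf 0$ yields the joint distribution

$$A(\mathbf n)=A_1(\mathbf n)+\sum_{\text{polygons}}\frac1N\int[d\theta]\,e^{-M^2/2t}\prod_{j=1}^kb_j(n_j).\tag{6}$$

The term $A_1$ is zero unless just one $n_j$ is non-zero, so it plays no part in mixed moments.

The series (6) is infinite, but only finitely many of its terms contribute to (1). The reason is that $f_a$ vanishes at both ends of its range:

$$f_a(0)=f_a(2\pi)=0,\qquad f_a'(0)=i\chi_a-\frac1{4\pi},\qquad f_a'(2\pi)=i\chi_a+\frac1{4\pi},\qquad\chi_a\equiv\frac1{4\pi}\cot\frac{\tau_a+is_a}2.\tag{7}$$

Write $\|F\|$ for the largest modulus of $F$ and its first four derivatives on $[0,2\pi]$. The sine in (5) has modulus at least $ce^{|s_a|/2}$, so $\prod_j\|F_j\|\le c^N(1+\sum|s_a|)^{4k}$. Dropping the label $j$, and using $F(0)=F(2\pi)$, four integrations by parts give

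$$b(n)=\frac{b^{(2)}}{n^2}+\frac{b^{(3)}}{n^3}+O\Big(\frac{\|F\|}{n^4}\Big),\qquad b^{(2)}=\frac{F'(2\pi)-F'(0)}{2\pi},\qquad b^{(3)}=\frac{F''(2\pi)-F''(0)}{2\pi i}.\tag{8}$$

The Fourier coefficients of $F'$ are $in\,b(n)$. By Dirichlet's theorem their symmetric sum converges to the mean of the two end values of $F'$. In the tail of this sum the $b^{(2)}$ terms cancel in pairs, so

$$\sum_{|n|\le B}n\,b(n)=b^{(1)}+O\Big(\frac{\|F\|}B\Big),\qquad b^{(1)}=\frac{F'(0)+F'(2\pi)}{2i}.\tag{9}$$

The three coefficients depend on how often the polygon visits the point. They follow from (7), except that $b^{(3)}$ for one visit is read directly from $b(n)=D(\phi+2\pi n+is_a)$, where $\phi$ is the wrapping angle that makes $n=0$.

| Visits to the point | $b^{(1)}$ | $b^{(2)}$ | $b^{(3)}$ |
|---|---|---|---|
| none | $w$ | 0 | 0 |
| one, at vertex $a$ | $\chi_a$ | $1/4\pi^2$ | $-(\phi+is_a)/4\pi^3$ |
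| two, at vertices $a,a'$ | 0 | 0 | $(\chi_a+\chi_{a'})/2\pi^2$ |
| three or more | 0 | 0 | 0 |

Now insert (6) into (1). By (9) the limit exists, with error $O(1/\min B_j)$, and each $b_j$ is replaced by $b_j^{(1)}$. Every polygon that revisits a point drops out. The factor $1/N$ is absorbed by identifying the $N$ cyclic relabellings of those that remain. The result is

$$\boxed{\,C_k=\sum_{\Pi}\ \frac{\prod_{z_j\notin\Pi}w_j(\Pi)}{(4\pi)^N}\int[d\theta]\ e^{-M^2/2t}\prod_{a=1}^N\cot\frac{\tau_a+i(\theta_{a+1}-\theta_a)}2\,}\tag{10}$$

Here $\Pi$ runs over the finitely many directed cycles through $N$ *distinct* marked points, with $2\le N\le k$. Each marked point supplies a cotangent if it is a vertex, and the winding number of $\Pi$ about it if it is not.

Reversing $\Pi$ changes the sign of all $k$ factors. Thus $C_k=0$ for odd $k$, while for even $k$ the two directions contribute equally. For four points there are three undirected quadrilaterals, and one triangle as well if one of the points lies inside the triangle of the other three.

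For two points a distance $L$ apart there is a single cycle, with $\tau_1=\tau_2=\pi$ and $s_1=-s_2=s$. With $x=L^2/t$, and $K_0,K_1$ the modified Bessel functions,

$$\begin{aligned}C_2&=\frac1{16\pi^2}\int_{-\infty}^\infty\tanh^2\tfrac s2\ e^{-x(1+\cosh s)}ds=\frac1{16\pi^2}\int_{-\infty}^\infty\big[1-2x(\cosh s-1)\big]e^{-x(1+\cosh s)}ds\\&=\frac{e^{-x}}{8\pi^2}\big[(1+2x)K_0(x)-2xK_1(x)\big].\end{aligned}\tag{11}$$

The second form comes from integrating $\operatorname{sech}^2\frac s2$ by parts. Equation (17) of [Hannay 2018] reduces to the same form on symmetrizing under $\beta\to1-\beta$, putting $\beta=1/(1+e^{-s})$, and integrating the error function by parts. This is an independent check of (10).

The restriction on collinear points can now be lifted. It is enough to show that the estimates above remain uniform as any configuration of distinct points is approached through non-collinear ones.

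Put $\epsilon=1/k$, and call a vertex *straight* if $\tau_a$ is within $\epsilon$ of $0$ or $2\pi$. There cannot be $k-1$ consecutive straight vertices, since the polygon would then advance in one direction through $k+1$ distinct marked points. Displace the contours by $\theta_a\to\theta_a+i\delta_a$, as follows:

- If $p_a$ is not straight, take $\delta_{a+1}=0$.
- If $p_a$ is straight, take $\delta_{a+1}=\delta_a\pm\epsilon/2k$, with the sign that moves $\operatorname{Re}(\tau_a+is_a)$ away from the nearby multiple of $2\pi$.

Then $|\delta_a|<\epsilon/2$, no pole is crossed, and every $\operatorname{Re}(\tau_a+is_a)$ ends at least $\epsilon/2k$ from any multiple of $2\pi$. By (2), $\operatorname{Re}M^2$ is at least $\cos\epsilon$ times its former value. The estimates are therefore uniform. The truncated sums in (1) are continuous in the positions (end of appendix B). So $C_k$ exists and is continuous for *all* distinct points, and in collinear cases it is the limit of (10).

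The other two columns of the table decide the higher moments. By (6) and (8), $A(\mathbf n)\le c\prod n_j^{-2}$ when no $n_j$ is zero. As all the $|n_j|$ tend to infinity, at any rates,

$$A(\mathbf n)\ \sim\ \prod_{j=1}^k\frac1{4\pi^2n_j^2}\ \sum_{\Pi:\,N=k}\int[d\theta]\,e^{-M^2/2t}.\tag{12}$$

The last factor is positive. Hence, for positive exponents $q_j$, the sum $\sum\prod|n_j|^{q_j}A(\mathbf n)$ is finite if and only if every $q_j<1$. In particular (1) does not converge absolutely, even for $k=2$.

This leaves the possibility that symmetric summation also rescues moments such as $n_1^3n_2$ or $n_1^3n_2^3$. For two points it does not. By (8), the sum $\sum_{|n|\le B}n^qb(n)$ behaves as follows.

- For even $q\geq2$, dividing it by $\sum_{0<|n|\le B}n^{q-2}$ gives the limit $b^{(2)}$.
- For odd $q\ge3$, dividing it by $\sum_{0<|n|\le B}n^{q-3}$ gives the limit $b^{(3)}$.

Both ratios are bounded by $c\|F\|$, and both divisors tend to infinity. For $q=1$ the limit is $b^{(1)}$, with no divisor.

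For two points $\phi=0$ and $\chi_a=-iy_a/4\pi$, where $y_a=\tanh\frac12s_a$. Write $\mathcal G(s)=e^{-x(1+\cosh s)}$. The truncated moment of $n_1^qn_2^{q'}$, divided as just described, then tends to

$$\begin{aligned}&\frac1{16\pi^4}\int \mathcal G\,ds&&(q,q'\text{ even}),\\&\frac1{16\pi^4}\int s\tanh\tfrac s2\ \mathcal G\,ds&&(q\ge3\text{ odd},\ q'=1),\\&\frac1{16\pi^6}\int s^2\,\mathcal G\,ds-\frac1{128\pi^6}\int[d\theta]\,(y_1+y_3)(y_2+y_4)\,e^{-M^2/2t}&&(q,q'\ge3\text{ odd}).\end{aligned}\tag{13}$$

The last integral is over the polygon with $N=4$. In it $y_1+y_3$ has the sign of $s_1+s_3$, while $y_2+y_4$ has the sign of $s_2+s_4=-(s_1+s_3)$. Their product is never positive, so all three expressions in (13) are strictly positive.

Thus every mixed moment with $q+q'$ even, other than that of $n_1n_2$, diverges to $+\infty$. Those with $q+q'$ odd are zero by reversal of the loop. This proves the conjecture.

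It remains to find the limits of (10). Take $k\ge4$ even, with no three points collinear. By scaling, the points can be held fixed while $t$ varies.

Widely spaced points correspond to $t\to0$. A cycle contributes only if it visits every vertex of the convex hull of the points, since its winding number about an omitted one is zero. By (4), the shortest such cycle dominates exponentially. This is the boundary of the hull, in its two directions.

Let the hull have perimeter $P$, sides $\ell_1,\dots,\ell_N$ and exterior angles $\tau_1,\dots,\tau_N$. Near its minimum, $M^2\approx P^2+P\sum\ell_a(\theta_a-\bar\theta)^2$ with $\bar\theta=\sum\ell_a\theta_a/P$. Laplace's method gives

$$C_k\ \sim\ 2\sqrt P\,\Big(\frac{2\pi t}P\Big)^{(N-1)/2}e^{-P^2/2t}\ \prod_{a=1}^N\frac{\cot\frac12\tau_a}{4\pi\sqrt{\ell_a}}.\tag{14}$$

The points inside the hull have no effect at this order.

Closely spaced points correspond to $t\to\infty$. Let $\bar\ell$ be the geometric mean of the $k(k-1)/2$ separations, and let $\gamma$ be Euler's constant. Define the tangent numbers $T_1,T_3,T_5,\ldots=1,2,16,\dots$ by $\tan u=\sum T_ju^j/j!$. Then

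$$C_k=\frac{k\,T_{k-1}}{(4\pi)^k}\,\Lambda^{k-1}+O(\Lambda^{k-3}),\qquad\Lambda=\log\frac{2t}{\bar\ell^{\,2}}-\gamma.\tag{15}$$

For example, $C_4=\Lambda^3/32\pi^4+O(\Lambda)$.

To derive (15), let $\rho=\max\theta_a-\min\theta_a$. Since $M^2$ lies between two constant multiples of $e^\rho$, each unconstrained integration variable contributes a factor $O(\Lambda)$. Write each cotangent as $-i\operatorname{sgn}s_a$ plus a remainder $O(e^{-|s_a|})$, and multiply out. One remainder removes one power of $\Lambda$, and two or more remove at least two. To accuracy $O(\Lambda^{k-3})$, three kinds of term are left.

(i) Terms with $N=k-1$ and no remainder are odd under $\theta\to-\theta$, and vanish.

(ii) In a term with $N=k$ and one remainder, at vertex $a$, put $\theta_{a+1}=\theta_a$ in all the other factors. This changes a sign only where $|s_{a+1}|\le|s_a|$, and changes $M^2$ by a factor between $e^{-|s_a|}$ and $e^{|s_a|}$. The error is therefore $O(\Lambda^{k-3})$. What is left contains $k-1$ signs, and vanishes as in (i).

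(iii) In a term with $N=k$ and no remainder, fix the ordering of the $\theta$'s, with $\theta_a$ largest and $\theta_b$ smallest. Then $M^2=\ell_a\ell_be^\rho(1+O(e^{-g}))$, where $g$ is the smaller of the two outermost gaps between the $\theta$'s. The correction contributes $O(\Lambda^{k-3})$, and the rest is

$$\int_0^\infty\frac{\rho^{k-2}}{(k-2)!}\exp\Big(-\frac{\ell_a\ell_be^\rho}{2t}\Big)d\rho=\frac{[\log(2t/\ell_a\ell_b)-\gamma]^{k-1}}{(k-1)!}+O(\Lambda^{k-3}).$$

In the sum over the $(k-1)!$ cycles, averaged over their cyclic labellings, each side runs uniformly over all pairs of points. This sum is therefore $\Lambda^{k-1}+O(\Lambda^{k-3})$.

Finally, the sum of $\prod(-i\operatorname{sgn}s_a)$ over the $k!$ orderings is $k!$ times the trace of the $k$th power of the kernel $-i\operatorname{sgn}(u-u')$ on $[0,1]$. The eigenvalues of this kernel are $2/\pi(2n+1)$, for integer $n$. By the partial fraction expansion of the tangent, the sum is $kT_{k-1}$, and (15) follows.

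*Concluding remarks*

• Two larger ensembles were proposed in [Hannay 2018]: the loops with $\mathbf n\neq\mathbf 0$, and the loops that cannot be detached from the marked points. Both normalizations follow from (3). Since $f_a(0)=0$, the wrappings of any one polygon sum to zero. Each total weight is therefore $k/12$ minus the series in (3), taken over the wrapped polygons with $\mathbf n=\mathbf 0$ in the first case, and over the contractible ones in the second. For two points with $L^2\ge t$, both equal

$$\frac16-\int_{-\infty}^\infty\frac{e^{-(1+\cosh s)L^2/t}}{(\pi^2+s^2)^2}\,ds+O(e^{-8L^2/t}).\tag{16}$$

• The sum $\sum(e^{i\boldsymbol\alpha\cdot\mathbf n}-1)A(\mathbf n)$ is the change in the partition function of a charged particle caused by Aharonov-Bohm fluxes $\alpha_j$ at the marked points. By (7) it has a kink at zero flux in each variable. The correlation is $(-i)^k$ times its mixed derivative there, provided the left and right derivatives are averaged for each flux. The jumps between them give the tail (12). Such joint large windings are related to intersections in [Sauzedde 2021].

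• The leading coefficients in (15) are generated by a hyperbolic tangent, the logarithmic derivative of a cosh. This is reminiscent of the hyperbolic secant law for the 'big windings' of [Pitman and Yor 1986].

• Both limits (14) and (15) are positive, although individual terms of (10) need not be. Whether $C_k>0$ for all positions and all even $k$ is not decided here. Nor is the conjecture of [Hannay 2019] for general curves in three dimensions.

*Appendix A: Scattering series for the Green function*

In the appendices $x$ and $y$ denote points, and no three marked points are collinear. Let $\tilde X$ be the universal cover of the punctured plane, with its flat metric. Each marked point lifts to infinitely many branch points, around each of which the polar angle runs over the whole real line. Two points *see* each other if a straight segment joins them. A point of $\tilde X$ sees at most one branch point over each marked point.

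Let $G(x,y)$ be the integral over $t$ of $e^{-\kappa^2t/2}$ times the Brownian transition density on $\tilde X$. It obeys $\nabla^2G=\kappa^2G$ for $x\ne y$. Its counterpart in the plane is $G_0=K_0(\kappa|x-y|)/\pi$.

A *ray* from $y$ to $x$ is a chain of straight segments, of lengths $\ell_0,\dots,\ell_N$, with $N\ge0$ bends, all at branch points. Let $\phi_a$ be the angle at bend $a$ from the reversed incoming segment to the outgoing one. The claim is that, for all sufficiently large $\kappa$,

$$G(x,y)=\frac1{2\pi}\sum_{\text{rays}}\int d\theta_0\cdots d\theta_N\ e^{-\kappa\sum\ell_a\cosh\theta_a}\prod_{a=1}^ND\big(\phi_a+i(\theta_a-\theta_{a-1})\big).\tag{A1}$$

Here $y$ is taken off the lines through two marked points. Exceptional positions of $x$ and $y$ are reached by continuity. The ray with no bend gives $G_0$.

For a single branch point, define

$$W(r,\zeta)=\int_{-\infty}^\infty e^{i\nu\zeta}I_{|\nu|}(\kappa r)\,d\nu,\qquad V(r,\zeta)=\int_{-\infty}^\infty e^{-\kappa r\cosh\theta}D(\zeta+i\theta)\,d\theta.$$

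The function $W$ is entire and even in $\zeta$, and solves $\nabla^2W=\kappa^2W$ in the polar coordinates $(r,\operatorname{Re}\zeta)$. Schläfli's integral is

$$I_\nu(\rho)=\frac1\pi\int_0^\pi e^{\rho\cos u}\cos\nu u\,du-\frac{\sin\pi\nu}\pi\int_0^\infty e^{-\rho\cosh\theta-\nu\theta}d\theta.$$

Its Fourier transform gives Sommerfeld's decomposition, with $\Theta$ the unit step function:

$$W(r,\zeta)=\Theta(\pi-|\operatorname{Re}\zeta|)\,e^{\kappa r\cos\zeta}+V(r,\zeta).\tag{A2}$$

This holds for real $\zeta\neq\pm\pi$, and hence by analytic continuation whenever $\operatorname{Re}\zeta\ne\pm\pi$. Two bounds will be used:

$$|W(r,\zeta)|\le c\,e^{2\kappa r\cosh(\operatorname{Im}\zeta)},\qquad|V(r,\zeta)|\le c\,K_0(\kappa r/\sqrt2).\tag{A3}$$

The first follows from $I_\nu(\rho)\le e^\rho(\rho/2)^\nu/\Gamma(\nu+1)$. The second follows by moving the contour a distance $\pi/4$ away from the nearer pole.

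Call the right side of (A1) $U(x)$. Let $e$ be a segment that ends at a branch point $v$ and starts at $v^-$, which is either a branch point or $y$. Let $g_e(\theta)$ be the sum in (A1) over the rays whose last segment is $e$, with the last variable $\theta$ left unintegrated.

Each additional bend multiplies the sum of absolute values by at most $cK_0(\kappa\ell)$, with $c$ independent of $\kappa$ and $y$. For large $\kappa$ this is less than $\frac12$. Hence

$$\sum_e|g_e(\theta)|\le c\,e^{-\kappa\ell'\cosh\theta},$$

where $\ell'$ is the smaller of $\ell$ and the distance from $y$ to the marked points.

Let $(r,\phi)$ be the polar coordinates of $x$ about $v$, with $\phi$ measured from the reversed segment $e$. The rays that follow $e$ and then go directly to $x$ contribute

$$\int g_e(\theta)\,V(r,\phi-i\theta)\,d\theta.$$

This jumps across the two shadow lines $\phi=\pm\pi$. So does the contribution of the rays whose last segment goes from $v^-$ to $x$, since $x$ sees $v^-$ only when $|\phi|<\pi$. These are the only discontinuities in $U$.

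Suppose that $x$ is near one of these shadow lines, or near $v$. The segment from $v^-$ to $x$, of length $R$, then makes a small angle $\varepsilon$ with $e$. Displace its variable by $\theta\to\theta+i\varepsilon$. No pole is crossed, and the factor $D$ at $v^-$ (if there is one) becomes that belonging to $e$. From $Re^{\pm i\varepsilon}=\ell_e-re^{\pm i\phi}$,

$$R\cosh(\theta+i\varepsilon)=\ell_e\cosh\theta-r\cos(\phi-i\theta).$$

The second contribution is therefore $\Theta(\pi-|\phi|)\int g_e(\theta)\,e^{\kappa r\cos(\phi-i\theta)}d\theta$. By (A2) the two contributions add up to

$$\int g_e(\theta)\,W(r,\phi-i\theta)\,d\theta.\tag{A4}$$

Near a shadow line, (A2) and the bound on $V$ show that $W$ is bounded uniformly in $\theta$. So (A4) is a smooth solution across the line, and $\nabla^2U=\kappa^2U$ everywhere except at $y$.

Close to $v$, the whole of $U$ is the sum of (A4) over the segments $e$ ending at $v$, and is bounded by the first of (A3). Away from the branch points, the second of (A3) applies. Thus $U$ is bounded apart from the singularity of $G_0$ at $y$.

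The same is true of $G$. It is non-negative, its sum over all lifts of $x$ is $G_0$, and near $y$ it exceeds the Dirichlet Green function of a small disc. Hence $u=U-G$ is a bounded solution on all of $\tilde X$. Brownian motion $x(t)$ never hits a branch point, so $e^{-\kappa^2t/2}u(x(t))$ is a bounded martingale tending to zero. Therefore $u=0$, which proves (A1).

*Appendix B: Integration over the starting point*

The integral over the starting point will be converted into contour integrals around the marked points. This is the stress tensor device of twist field theory [Dixon, Friedan, Martinec and Shenker 1987].

Fix a non-trivial class $\omega$. For nearby points $x,y$ of the punctured plane, let $H(x,y)$ be the sum of $G$ over those lifts for which a path from $y$ to $x$, closed by the short segment, lies in $\omega$. With $h(x)=H(x,x)$,

$$\int h\,d^2x=\int_0^\infty e^{-\kappa^2t/2}A[\omega]\,dt.$$

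The paths counted must leave any disc that contains $x$ and $y$ but no marked point. So $H$ is at most $G_0$ minus the Dirichlet Green function of that disc. Being a locally bounded sum of positive solutions, $H$ is smooth, solves the equation in each variable, and may be differentiated termwise. The same bound gives $h=O(\log1/r)$ at distance $r$ from a marked point. With interior estimates it also gives exponential decay of $H$ and its derivatives at infinity.

Use complex derivatives, with $\nabla^2=4\partial\bar\partial$, and put $S(x)=\partial_x\partial_yH|_{y=x}$. Then $\bar\partial S=\frac14\kappa^2\partial h$, and so

$$\tfrac14\kappa^2h=\tfrac14\kappa^2\,\partial(xh)-\bar\partial(xS).$$

Integrate this outside circles of radius $r$ around the marked points. The boundary terms containing $h$ are $O(r\log1/r)$, leaving

$$\frac{\kappa^2}4\int h\,d^2x=\lim_{r\to0}\sum_j\frac1{2i}\oint_{|x-z_j|=r}x\,S\,dx.\tag{B1}$$

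Take $x=z_j+re^{i\psi}$ and $y=z_j+r'e^{i\psi'}$ close to $z_j$. The rays that bend at no other marked point give exactly the function $H$ for the problem with $z_j$ alone. Applying (B1) to that problem, and using the known one-point weights, shows that these rays supply the term $A_1[\omega]$ in (3).

The remaining rays fall into groups, according to whether or not they have an initial bend at the branch point next to $y$, and a final bend at the one next to $x$. Applying the step that led to (A4) at both ends, they sum to

$$\frac1{2\pi}\sum\int d^N\theta\ e^{-\kappa\sum\ell_a\cosh\theta_a}\prod_{a<N}D(\phi_a+is_a)\sum_{n=-\infty}^\infty W(r,\psi+2\pi n-\xi)\,W(r',\psi'+2\pi n-\eta).\tag{B2}$$

The outer sum is over wrapped polygons in $\omega$ with $p_N=z_j$. Here $\xi=\psi_-+i\theta_N$ and $\eta=\psi_++i\theta_1$, where $\psi_-$ and $\psi_+$ are the directions from $p_N$ to $p_{N-1}$ and to $p_1$, chosen so that $\psi_+-\psi_-=\phi_N$. The integer $n$ records how the angle $\phi_N$ is shared between the end and the beginning of the path.

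Given the polygon and its other angles, at most one $\phi_N$ produces the class $\omega$, because changing it changes $n_j$. The absence of a factor $D$ for this vertex therefore does not harm convergence.

The Bessel recurrence relations give

$$\partial W(r,\psi-\xi)=\frac\kappa2e^{-i\psi}\int e^{i\nu(\psi-\xi)}E_\nu(\kappa r)\,d\nu,\qquad E_\nu=\begin{cases}I_{\nu-1}&\nu>0,\\ I_{1-\nu}&\nu<0.\end{cases}$$

From the power series, $0\le E_\nu(\rho)\le c\rho^{|\nu|-1}/\Gamma(|\nu|+1)$ for $\rho\le1$. In the contour integral (B1), the sum over $n$ extends the range of $\psi$ to the whole real line. By Parseval's formula the $n$ sum in (B2) then becomes

$$\frac{\pi\kappa^2}4\int d\nu\,\Big[z_j\,r\,E_\nu E_{1-\nu}\,e^{-i\eta}+r^2E_\nu E_{-\nu}\Big]e^{i\nu(\eta-\xi)}.\tag{B3}$$

For $r\le r_0$, the bound on $E_\nu$ dominates this integrand by a function independent of $r$. The integral of that function is at most $c\exp[2\kappa r_0(\cosh\theta_1+\cosh\theta_N)]$, which the side factors in (B2) absorb if $r_0<\ell/4$. Together with the Cauchy-Schwarz inequality in $\psi$, this justifies the rearrangement and allows $r\to0$ term by term.

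The second term of (B3) tends to zero. In the first, $rE_\nu E_{1-\nu}$ tends to $2\sin(\pi\nu)/\pi\kappa$ for $0<\nu<1$, and to zero outside $[0,1]$. Now

$$\int_0^1\sin\pi\nu\ e^{i\nu\zeta}\,d\nu=-\pi(1+e^{i\zeta})D(\zeta),\qquad\eta-\xi=\phi_N+is_N.$$

Put $u_a=e^{\theta_a}\,\overline{(p_a-p_{a-1})}/\ell_a$, so that $e^{-i\eta}=u_1$ and $e^{-i\xi}=-u_N$. The limit of (B3) is then

$$\tfrac12\pi\kappa\ p_N(u_N-u_1)\,D(\phi_N+is_N),$$

which restores the missing factor $D$.

After summing over $j$, the sum over polygons is invariant under cyclic relabelling. So $p_N(u_N-u_1)$ may be replaced by its cyclic average,

$$\frac1N\sum_ap_a(u_a-u_{a+1})=\frac1N\sum_au_a(p_a-p_{a-1})=\frac1N\sum_a\ell_ae^{\theta_a}.$$

Write $\sum\ell_ae^{\pm\theta_a}=Me^{\pm\sigma}$, so that $d^N\theta=[d\theta]\,d\sigma$. Collecting the constants, each wrapped polygon contributes to $\int h\,d^2x$ the quantity $N^{-1}\int[d\theta]\prod_aD(\phi_a+is_a)$, with the additional factor under the integral

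$$\frac1\kappa\int_{-\infty}^\infty Me^\sigma e^{-\kappa M\cosh\sigma}\,d\sigma=\frac{2M}\kappa K_1(\kappa M)=\int_0^\infty e^{-\kappa^2t/2}\,e^{-M^2/2t}\,dt.$$

The two sides of (3) therefore have the same absolutely convergent Laplace transform for all large $\kappa$.

The right side of (3) is continuous in $t$, by (4). The left side is continuous in the positions of the points, and hence by scaling in $t$. To see this, note that a loop almost surely misses the marked points, so its class is unchanged by a small enough displacement of them. Also, its class can be non-trivial only if it starts within its own diameter of one of them. The diameter has finite mean square, so dominated convergence applies. Uniqueness of the Laplace transform now proves (3) for every $t>0$.

*References*

Camia F, Gandolfi A and Kleban M 2016 Conformal correlation functions in the Brownian loop soup. *Nucl. Phys.* B **902** 483.

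Comtet A, Desbois J and Ouvry S 1990 Winding of planar Brownian curves. *J. Phys.* A **23** 3563.

Dixon L, Friedan D, Martinec E and Shenker S 1987 The conformal field theory of orbifolds. *Nucl. Phys.* B **282** 13.

Edwards S F 1967 Statistical mechanics with topological constraints: I. *Proc. Phys. Soc.* **91** 513.

Garban C and Trujillo Ferreras J A 2006 The expected area of the filled planar Brownian loop is π/5. *Commun. Math. Phys.* **264** 797.

Giraud O, Thain A and Hannay J H 2004 Shrunk loop theorem for the topology probabilities of closed Brownian (or Feynman) paths on the twice punctured plane. *J. Phys.* A **37** 2913; arXiv:nlin/0312047.

Hannay J H 2018 Winding number correlation for a Brownian loop in a plane. arXiv:1809.08122.

Hannay J H 2019 The correlated linking numbers of a Brownian loop with two arbitrary curves. arXiv:1905.03858.

Hannay J H and Thain A 2003 Exact scattering theory for any straight reflectors in two dimensions. *J. Phys.* A **36** 4063.

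Kocábová P and Šťovíček P 2008 Propagators associated to periodic Hamiltonians: an example of the Aharonov-Bohm Hamiltonian with two vortices. arXiv:0802.0755.

Le Jan Y 2018 Brownian winding fields. arXiv:1811.02737.

Pitman J and Yor M 1986 Asymptotic laws of planar Brownian motion. *Ann. Probab.* **14** 733.

Sato M, Miwa T and Jimbo M 1979 Holonomic quantum fields III and IV. *Publ. RIMS* **15** 577 and 871.

Sauzedde I 2021 Winding and intersection of Brownian motions. arXiv:2112.01645.

Sommerfeld A 1896 Mathematische Theorie der Diffraction. *Math. Ann.* **47** 317.

Šťovíček P 1989 The Green function for the two-solenoid Aharonov-Bohm effect. *Phys. Lett.* A **142** 5.

Werner W 1995 Formule de Green, lacet brownien plan et aire de Lévy. *Stochastic Process. Appl.* **57** 225.
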